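\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\of}{\overline f}
\newcommand{\og}{\overline g}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\oJ}{\overline J}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Coef}{\mathrm{Coef}}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Double ramification correlators from a single flow]{Double ramification correlators from a single flow}
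\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Buryak, Dubrovin, Gu\'er\'e and Rossi that expresses the double ramification (DR) correlators of an arbitrary cohomological field theory as a sum over stable trees. Comparing one flow of the DR hierarchy with the dilaton equation, we obtain a closed equation for the string solution, and the sum over trees is its solution by iteration. No formula for the product of a DR cycle with a $\psi$-class is needed. We then give a short proof of the theorem of the same authors that a quantum Hamiltonian of DR type belongs to an integrable tau-symmetric hierarchy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To every cohomological field theory (CohFT) Buryak \cite{Bur15} attached an integrable system, the double ramification (DR) hierarchy. It has a distinguished tau-function \cite{BDGR18}, and the coefficients of its logarithm are called the DR correlators. They are defined by solving differential equations, but Buryak, Dubrovin, Gu\'er\'e and Rossi showed that they are intersection numbers of the CohFT with an explicit sum over stable trees decorated by DR cycles \cite[Theorem~6.1]{BDGR20}. This sum is now known as the $A$-class. Their geometric formula turned the conjectural equivalence of the DR and Dubrovin--Zhang hierarchies into a question about tautological classes, which was settled in \cite{BLS24a,BSS25}.\\

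The proof in \cite{BDGR20} has three stages. It starts from an expression for an $n$-point correlator of genus $g$ by trees with $2g+n-1$ auxiliary legs, established in \cite[Section~6.6]{BDGR18}. A map between two families of admissible trees then removes these legs. What remains is a tautological relation, which is proved by a double induction from the formula of \cite{BSSZ15} for a $\psi$-class times a DR cycle. Later work expressed the $A$-class through rubber maps \cite{BLS24a}, extended the formula to quantum correlators \cite{BLS24b}, and recovered the DR hierarchy within a general theory of classes that satisfy relations indexed by leveled trees \cite{BLS26}.\\

Our main goal is a direct proof of the geometric formula, stated below as Theorem~\ref{theorem:geometric}, in which none of these stages occurs. Write the $t^1_1$-flow of the hierarchy as $\d u/\d t^1_1=\d_xP(u)$ and the string solution as $xe_1+w$. The dilaton equation gives a second expression for the same derivative. When the two are equated, the terms containing $x$ explicitly cancel and we are left with
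\begin{equation}\label{eq:intro}
(E-1)w=\d_xP(w),
\end{equation}
where $E$ is the Euler operator in the times and the dispersion parameter. Iterating \eqref{eq:intro} produces the formula term by term: $P$ gives the vertices, $\d_x$ the weights of the edges, and $(E-1)^{-1}$ the denominators of the combinatorial coefficients. About the DR cycle we use only Hain's formula. The vanishing of the correlators of low degree \cite[Section~6.7]{BDGR18} comes out of the same computation.\\

The closest precedent that we know is the work of Liu and Xu on the Witten--Kontsevich correlators. For the trivial CohFT, equation \eqref{eq:intro} becomes their recursion \cite[Proposition~2.1]{LX11}, which they relate to the first KdV equation and solve by binary trees. The string and dilaton equations for the string solution are known from \cite{Bur15,BG16}, and the cancellation above rests on a divisibility property from \cite[Lemma~5.1]{BDGR18}. We reprove these three facts, each in a few lines. Our contribution is the observation that together they already imply the geometric formula.\\

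Inverting an Euler operator also shortens the proof of the result that gives \cite{BDGR20} its title, namely that a Hamiltonian of DR type generates an integrable hierarchy \cite[Theorem~5.1]{BDGR20}. The original argument constructs a family of two-point densities by induction. In Section~\ref{section:DR type}, which is independent of the proof of Theorem~\ref{theorem:geometric}, we replace this construction by one bilinear identity.

\section{Double ramification hierarchy and its correlators}\label{section:definitions}

This section contains the definitions, which are taken from \cite{Bur15,BDGR18}. We fix a CohFT $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n},\mbC)$ with metric $\eta$, and a basis $e_1,\ldots,e_N$ of $V$ whose first vector is the unit. Repeated Greek indices are summed.

\subsection{Hain's formula}

For integers $a_0,\ldots,a_k$ with zero sum let $\DR_g(a_0,\ldots,a_k)\in H^{2g}(\oM_{g,k+1})$ be the double ramification cycle. It will always be multiplied by the top Chern class $\lambda_g$ of the Hodge bundle, which vanishes on the complement of the locus of curves of compact type. Hain's formula \cite{Hai13,MW13} therefore gives
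\begin{equation}\label{eq:Hain}
\lambda_g\DR_g(a_0,\ldots,a_k)=\lambda_g\frac{\theta^g}{g!},\qquad
\theta=\theta(a_0,\ldots,a_k):=\frac12\sum_{i=0}^ka_i^2\psi_i-\frac12\sum_\Delta a_\Delta^2[\Delta].
\end{equation}
Here $\Delta$ runs over the boundary divisors of reducible curves, and $a_\Delta$ is the sum of the $a_i$ on one side of the node. The class \eqref{eq:Hain} is thus a homogeneous polynomial of degree $2g$ in $a_1,\ldots,a_k$. If $a_i=0$, then $\theta$ is the pull-back of the corresponding class under the map that forgets the $i$-th point. Recall also that $\lambda_g$ is preserved by such pull-backs, and that on a stratum given by a tree it restricts to the product of the top Hodge classes of the vertices.

\subsection{Equations of the hierarchy}

A differential polynomial is an element of $\mbC[[u^*_0]][u^*_1,u^*_2,\ldots][[\eps]]$. We put $u^\alpha:=u^\alpha_0$, $u_s:=u^\alpha_se_\alpha$, $u:=u_0$ and $\d_x:=\sum_su^\alpha_{s+1}\frac{\d}{\d u^\alpha_s}$, and we use the grading $\deg u^\alpha_s=s$, $\deg\eps=-1$. The class of $f$ modulo constants and the image of $\d_x$ is the local functional $\of=\int f\,dx$, with variational derivatives $\frac{\delta\of}{\delta u^\alpha}=\sum_s(-\d_x)^s\frac{\d f}{\d u^\alpha_s}$. If $\phi$ is a polynomial in $a_1,\ldots,a_k$ whose coefficients are multilinear maps on $V^k$, we write
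$$
\phi[u]:=\sum_{s_1,\ldots,s_k\ge0}\left(\Coef_{a_1^{s_1}\cdots a_k^{s_k}}\phi\right)(u_{s_1},\ldots,u_{s_k}).
$$

For $g,q\ge0$ and $k\ge1$ define such a polynomial $p^{\beta,q}_{g,k}$, with values in $V$, by
\begin{equation}\label{eq:p}
\eta\left(v_0,p^{\beta,q}_{g,k}(v_1,\ldots,v_k)\right)=\int_{\oM_{g,k+2}}\lambda_g\DR_g(a_0,\ldots,a_k,0)\,\psi_{k+1}^q\,c_{g,k+2}(v_0\otimes\cdots\otimes v_k\otimes e_\beta),
\end{equation}
where $a_0:=-a_1-\cdots-a_k$. The DR Hamiltonians are $\og_{\beta,q}=\sum_{g,k}\frac{\eps^{2g}}{(k+1)!}\int\eta(u,p^{\beta,q}_{g,k}[u])\,dx$. As \eqref{eq:p} is symmetric in the points $0,\ldots,k$, the equations of the \emph{DR hierarchy} read
\begin{equation}\label{eq:hierarchy}
\frac{\d u}{\d t^\beta_q}=\d_xP_{\beta,q},\qquad P_{\beta,q}:=\eta^{\alpha\mu}\frac{\delta\og_{\beta,q}}{\delta u^\mu}e_\alpha=\sum_{g\ge0,\,k\ge1}\frac{\eps^{2g}}{k!}p^{\beta,q}_{g,k}[u].
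\end{equation}
Each $P_{\beta,q}$ has degree $0$ and vanishes at $u^*_*=0$. The flows commute \cite{Bur15}, so there is a unique solution $u^\str\in V[[x,t^*_*,\eps^2]]$ with $u^\str|_{t^*_*=0}=xe_1$. It is called the \emph{string solution}.

\subsection{Double ramification correlators}

The two-point function $\Omega_{\alpha,p;\beta,q}$ is the differential polynomial that vanishes at $u^*_*=0$ and satisfies $\d_x\Omega_{\alpha,p;\beta,q}=\frac{\d}{\d t^\beta_q}\eta(e_1,P_{\alpha,p})$. Introduce the operators
$$
S:=\sum_{d\ge0}t^\alpha_{d+1}\frac{\d}{\d t^\alpha_d},\qquad E:=\eps\frac{\d}{\d\eps}+\sum_{d\ge0}t^\alpha_d\frac{\d}{\d t^\alpha_d}.
$$
The potential $F^\DR\in\mbC[[t^*_*,\eps^2]]$ of \cite{BDGR18} is defined, up to a constant term that will play no role, by
\begin{equation}\label{eq:potential}
\frac{\d^2F^\DR}{\d t^\alpha_p\d t^\beta_q}=\left.\Omega_{\alpha,p;\beta,q}(u^\str)\right|_{x=0},\qquad
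\frac{\d F^\DR}{\d t^1_0}=SF^\DR+\frac12\eta_{\alpha\beta}t^\alpha_0t^\beta_0.
\end{equation}
The \emph{DR correlators} are the numbers
$$
\langle\tau_{d_1}(e_{\alpha_1})\cdots\tau_{d_n}(e_{\alpha_n})\rangle^\DR_g:=\Coef_{\eps^{2g}}\left.\frac{\d^nF^\DR}{\d t^{\alpha_1}_{d_1}\cdots\d t^{\alpha_n}_{d_n}}\right|_{t^*_*=0}.
$$

\section{Geometric formula for the correlators}\label{section:geometric}

We state the formula in Section~\ref{subsection:statement}. Section~\ref{subsection:flows} gathers four elementary properties of the equations \eqref{eq:hierarchy}, and Section~\ref{subsection:proof} deduces the formula from them.

\subsection{Stable trees and the statement}\label{subsection:statement}

We write $[n]:=\{1,\ldots,n\}$, and $a_I:=\sum_{i\in I}a_i$ for $I\subset[n]$. Let $\Gamma$ be a stable tree of genus $g$ whose legs are labeled by $\{0\}\sqcup I$, with $I\ne\emptyset$. Its root is the vertex carrying the leg $0$. Give the leg $i\in I$ the weight $a_i$ and the leg $0$ the weight $-a_I$. If an edge $e$ separates the set of legs $J\subset I$ from the root, put $a(e):=a_J$. The half of $e$ nearer to the root receives the weight $a(e)$ and the other half the weight $-a(e)$.

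For a vertex $\nu$ let $g(\nu)$ be its genus, $n(\nu)$ its valence, $A(\nu)$ the list of weights at $\nu$, and $r(\nu):=2g(\nu)-2+n(\nu)$. Let $R(\nu)$ be the sum of $r$ over $\nu$ and all vertices that $\nu$ separates from the root. At the root we have $R=2g-1+|I|$. With $\xi_\Gamma$ the gluing map, set
$$
\DR_\Gamma:=\prod_ea(e)\cdot\xi_{\Gamma*}\prod_\nu\DR_{g(\nu)}(A(\nu)),\qquad C(\Gamma):=\prod_\nu\frac{r(\nu)}{R(\nu)}.
$$
If $\Gamma$ has $m$ vertices, then $\lambda_g\DR_\Gamma$ is a homogeneous polynomial of degree $2g+m-1$ in the $a_i$. The set of such trees with $I=[n]$ is denoted by $\ST^m_{g,n+1}$. It is empty for $m\le0$.

\begin{theorem}[{\cite[Theorem 6.1]{BDGR20}}]\label{theorem:geometric}
Let $g\ge0$, $n\ge1$, $2g-2+n>0$ and $1\le\alpha_1,\ldots,\alpha_n\le N$. For every integer $d$,
\begin{multline*}
\sum_{\substack{d_1,\ldots,d_n\ge0\\d_1+\cdots+d_n=d}}\langle\tau_{d_1}(e_{\alpha_1})\cdots\tau_{d_n}(e_{\alpha_n})\rangle^\DR_g\,a_1^{d_1}\cdots a_n^{d_n}\\
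=\frac1{a_{[n]}}\sum_{\Gamma\in\ST^{d-2g+2}_{g,n+1}}C(\Gamma)\int_{\oM_{g,n+1}}\lambda_g\DR_\Gamma\,c_{g,n+1}(e_1\otimes e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n}).
\end{multline*}
In particular, the correlators with $\sum d_i<2g-1$ vanish.
\end{theorem}

\subsection{Properties of the flows}\label{subsection:flows}

For $k\ge1$ and $2g-1+k>0$ define the contribution $M_{g,k}=M_{g,k}(a_1,\ldots,a_k)\colon V^{\otimes k}\to V$ of a single vertex by
$$
\eta\left(v_0,M_{g,k}(v_1,\ldots,v_k)\right)=\int_{\oM_{g,k+1}}\lambda_g\DR_g(a_0,\ldots,a_k)\,c_{g,k+1}(v_0\otimes\cdots\otimes v_k).
$$
We abbreviate $P:=P_{1,1}$ and put $P_{\beta,-1}:=e_\beta$.

\begin{lemma}[cf.\ \cite{Bur15,BDGR18}]\label{lemma:flows}
We have
$$
P_{1,0}=u,\qquad P=\sum_{g,k}\frac{\eps^{2g}}{k!}(2g-1+k)M_{g,k}[u],\qquad\frac{\d P_{\beta,q}}{\d u^1}=P_{\beta,q-1},\qquad\frac{\d P}{\d u^1_1}=0.
$$
\end{lemma}
\begin{proof}
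Suppose that a point in \eqref{eq:p} has weight $0$ and carries $e_1$, and that $(g,k)\ne(0,1)$. Then all factors of the integrand other than $\psi_{k+1}^q$ are pulled back under the map $\pi$ forgetting that point.

For the first two formulas we forget the point $k+1$ and use $\pi_*1=0$ and $\pi_*\psi_{k+1}=2g-1+k$. The term $(g,k)=(0,1)$ contributes $u$ and $0$ respectively. For the third, note that $\d/\d u^1_s$ acts by putting $v_k=e_1$, taking the coefficient of $a_k^s$ and multiplying by $k$. So we set $a_k=0$, forget the point $k$, and use that $\pi_*\psi_{k+1}^q$ is $\psi_{k+1}^{q-1}$ for $q\ge1$ and $0$ for $q=0$. The terms with $k=1$ give $\delta_{q,0}e_\beta$ for $g=0$, and vanish by homogeneity for $g\ge1$.

For the last formula we must show that $M_{g,k}(v_1,\ldots,v_{k-1},e_1)$ has no term linear in $b:=a_k$. This is clear for $g=0$. For $g\ge1$ let $\pi\colon\oM_{g,k+1}\to\oM_{g,k}$ forget the point $k$, and expand $\theta=\pi^*\theta_0+b\theta_1+b^2\theta_2$. On a smooth fiber of $\pi$ the class $\psi_k$ has degree $2g-2+k$ and each other $\psi_i$ has degree $1$. The fiber meets the boundary once for each $i<k$, when the points $i$ and $k$ collide. Since $a_0+\cdots+a_{k-1}=-b$, we get
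$$
2\pi_*\theta=(2g-2+k)b^2+\sum_{i=0}^{k-1}\left(a_i^2-(a_i+b)^2\right)=2gb^2.
$$
Hence $\pi_*\theta_1=0$, and the coefficient of $b$ in $\pi_*(\theta^g)$ is $g\theta_0^{g-1}\pi_*\theta_1=0$. We conclude by \eqref{eq:Hain} and the projection formula.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:geometric}}\label{subsection:proof}

We first derive equation \eqref{eq:intro}, then solve it, and finally pass from the string solution to the potential.

\subsubsection{A closed equation for the string solution}

\begin{proposition}\label{proposition:closed}
The series $w:=u^\str-xe_1$ satisfies
$$
\d_xw=Sw,\qquad(E-1)w=\d_xP(w).
$$
\end{proposition}
\begin{proof}
In this proof $u=u^\str$. By Lemma~\ref{lemma:flows}, $P$ does not depend on $u^1_1$ and $\d P/\d u^1=P_{1,0}$. Taylor's formula gives
\begin{equation}\label{eq:shift}
\frac{\d u}{\d t^1_1}=\d_xP(xe_1+w)=\d_x\left(P(w)+xw+\frac{x^2}2e_1\right)=\d_xP(w)+w+x\d_xu.
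\end{equation}
Consider the linearization of the hierarchy along $u$,
$$
\frac{\d Y}{\d t^\beta_q}=\d_x\sum_{s\ge0}\frac{\d P_{\beta,q}}{\d u^\alpha_s}(u)\,\d_x^sY^\alpha.
$$
A solution $Y$ is determined by its value at $t^*_*=0$. Two solutions are $\d_xu$ and $\d u/\d t^1_1$. A third is $x\d_xu+Eu$: since $\deg P_{\beta,q}=0$, the hierarchy is invariant under a common rescaling of $x$, $t^*_*$ and $\eps$. A fourth is $e_1+Su$. Indeed, commuting $\d/\d t^\beta_q$ with $S$ produces the extra term $\d_xP_{\beta,q-1}(u)$ on the left, and by Lemma~\ref{lemma:flows} this is what $e_1$ contributes on the right.

At $t^*_*=0$ these four solutions equal $e_1$, $xe_1$, $xe_1$ and $e_1$, the second by \eqref{eq:shift}. We obtain the string and dilaton equations
$$
\d_xu=e_1+Su,\qquad\frac{\d u}{\d t^1_1}=x\d_xu+Eu.
$$
As $Su=Sw$ and $Eu=Ew$, the string equation is our first claim, and the dilaton equation together with \eqref{eq:shift} is the second.
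\end{proof}

\subsubsection{Solution by iteration}

Let $\nabla_i:=\sum_{d\ge0}a_i^d\,\d/\d t^{\alpha_i}_d$ for $i\in[n]$. For a series $f$ and $I\subset[n]$ put
$$
f_{g,I}:=\Coef_{\eps^{2g}}\Big(\prod_{i\in I}\nabla_i\Big)f\,\Big|_{t^*_*=0}.
$$
Since $[\nabla_i,S]=a_i\nabla_i$ and $[\nabla_i,E]=\nabla_i$, we have
\begin{equation}\label{eq:symbols}
(Sf)_{g,I}=a_If_{g,I},\qquad(Ef)_{g,I}=(2g+|I|)f_{g,I}.
\end{equation}
The first equation of Proposition~\ref{proposition:closed} thus says that $w_{g,I}=e^{a_Ix}W_{g,I}$ for some $W_{g,I}\in V[[a_1,\ldots,a_n]]$. Clearly $W_{g,\emptyset}=0$. Moreover $W_{0,\{i\}}=e_{\alpha_i}$, because at $x=t^*_*=\eps=0$
$$
\frac{\d w}{\d t^\alpha_d}=\d_xP_{\alpha,d}(xe_1)=P_{\alpha,d-1}(0)=\delta_{d,0}e_\alpha.
$$
Insert the expression for $P$ from Lemma~\ref{lemma:flows} in the second equation of the proposition. As $\d_x$ acts on $w_{g,I}$ by multiplication by $a_I$, the Leibniz rule gives
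\begin{equation}\label{eq:recursion}
(2g-1+|I|)\,W_{g,I}=a_I\sum(2g_0-1+k)\,M_{g_0,k}(a_{I_1},\ldots,a_{I_k})(W_{g_1,I_1},\ldots,W_{g_k,I_k}).
\end{equation}
The sum is over unordered partitions of $I$ into nonempty blocks $I_1,\ldots,I_k$, which absorbs the factor $1/k!$, and over decompositions $g=g_0+\cdots+g_k$ with $2g_0-1+k>0$.

The sum over trees obeys the same recursion. For a stable tree $\Gamma$ of genus $g$ with legs $\{0\}\sqcup I$ define a vector $T_\Gamma$ by
$$
\eta(v,T_\Gamma)=a_I\int_{\oM_{g,|I|+1}}\lambda_g\DR_\Gamma\,c_{g,|I|+1}\Big(v\otimes\bigotimes_{i\in I}e_{\alpha_i}\Big),\qquad v\in V.
$$
For $g=0$ and $I=\{i\}$ there is no stable tree, and we allow instead the bare leg $i$, with $T=e_{\alpha_i}$ and $C=1$. We discard the trees in which some edge $e$ separates no leg from the root, since then $a(e)=0$. Removing the root identifies the remaining stable trees with the following data: a term of the sum in \eqref{eq:recursion}, where $g_0$ is the genus of the root, and for each block a tree $\Gamma_j$ of the same kind, or a bare leg, of genus $g_j$ with legs $\{0\}\sqcup I_j$. The definition of $C$ and the factorization of $\lambda_g$ and of the CohFT give
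$$
C(\Gamma)=\frac{2g_0-1+k}{2g-1+|I|}\prod_{j=1}^kC(\Gamma_j),\qquad T_\Gamma=a_I\,M_{g_0,k}(a_{I_1},\ldots,a_{I_k})(T_{\Gamma_1},\ldots,T_{\Gamma_k}).
$$
Here, when $\Gamma_j$ is not a bare leg, the factor $a_{I_j}$ in $T_{\Gamma_j}$ is the weight of the edge joining it to the root. In \eqref{eq:recursion} we have $2g_j-1+|I_j|<2g-1+|I|$ for all $j$, so induction on this number yields
\begin{equation}\label{eq:trees}
W_{g,I}=\sum_\Gamma C(\Gamma)\,T_\Gamma.
\end{equation}

\subsubsection{Passage to the potential}

From $P_{1,0}=u$ we get $\Omega_{1,0;1,0}=\eta(e_1,u)$. Using the first equation in \eqref{eq:potential} once and the second twice, we find
$$
\eta(e_1,w)|_{x=0}=\frac{\d^2F^\DR}{(\d t^1_0)^2}=S^2F^\DR+\eta_{\alpha\beta}t^\alpha_0t^\beta_1+\eta_{1\alpha}t^\alpha_0.
$$
The last two terms do not contribute when $2g-2+n>0$. By \eqref{eq:symbols} and \eqref{eq:trees},
$$
a_{[n]}^2\,(F^\DR)_{g,[n]}=\eta(e_1,W_{g,[n]})=a_{[n]}\sum_{m\ge1}\sum_{\Gamma\in\ST^m_{g,n+1}}C(\Gamma)\int_{\oM_{g,n+1}}\lambda_g\DR_\Gamma\,c_{g,n+1}\Big(e_1\otimes\bigotimes_{i=1}^ne_{\alpha_i}\Big).
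$$
The series $(F^\DR)_{g,[n]}$ is the generating function of the correlators. Take the part of degree $d+2$ in the $a_i$, which on the right selects $m=d-2g+2$, and divide by $a_{[n]}^2$. This proves Theorem~\ref{theorem:geometric}.\qed

\begin{remark}
For the trivial CohFT we have $P=\frac{u^2}2+\frac{\eps^2}{12}u_2$, and \eqref{eq:recursion} is the recursion of \cite[Proposition~2.1(ii)]{LX11}. For $n=1$ it reads $2gW_{g,\{1\}}=\frac{a_1^3}{12}W_{g-1,\{1\}}$, which gives the familiar value $\langle\tau_{3g-2}\rangle_g=\frac1{24^gg!}$.
\end{remark}

\section{Integrability of Hamiltonians of double ramification type}\label{section:DR type}

In this section there is no CohFT, only the space $V$ with its basis and the nondegenerate symmetric form $\eta$. We recall the quantum commutator in Section~\ref{subsection:commutator}, state the theorem in Section~\ref{subsection:DR type statement} and prove it in Section~\ref{subsection:DR type proof}.

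\subsection{Quantum commutator}\label{subsection:commutator}

Let $\hcA:=\mbC[[u^*_0]][u^*_1,u^*_2,\ldots][[\eps,\hbar]]$, with $\deg\hbar=-2$. The constants are now the elements of $K:=\mbC[[\eps,\hbar]]$. Substituting $u^\alpha_s=\sum_{k\in\mbZ}(ik)^sp^\alpha_ke^{ikx}$, one multiplies elements of $\hcA$ by the normally ordered product of the Weyl algebra with relations $[p^\alpha_k,p^\beta_l]=i\hbar k\eta^{\alpha\beta}\delta_{k+l,0}$. We need the Jacobi identity and the following shape of the commutator, computed in \cite{BR16}:
\begin{equation}\label{eq:commutator}
\frac1\hbar[f(x),g(y)]=\sum_{r,s\ge0}(-1)^r\eta^{\alpha\beta}\frac{\d f}{\d u^\alpha_s}(x)\,\delta^{(r+s+1)}(x-y)\,\frac{\d g}{\d u^\beta_r}(y)+\cdots.
\end{equation}
The dots stand for a linear combination, with universal complex coefficients and finite in each order in $\eps$ and $\hbar$, of terms $\hbar^{n-1}f^{(n)}(x)\delta^{(j)}(x-y)g^{(n)}(y)$. In these terms $n\ge2$, $j\ge1$, and $f^{(n)}$, $g^{(n)}$ are partial derivatives of order $n$ in the variables $u^*_*$.

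Integration in $y$ gives $[f,\og]\in\hcA$, and a further integration in $x$ gives $[\of,\og]$. Since the delta function is always differentiated, $[f,\og]$ lies in the ideal $\hcA_+$ of elements that vanish at $u^*_*=0$. With $\oJ:=\frac12\int\eta_{\mu\nu}u^\mu u^\nu dx$, formula \eqref{eq:commutator} also gives
\begin{equation}\label{eq:basic}
\frac1\hbar[\eta_{\alpha\mu}u^\mu,\of]=\d_x\frac{\delta\of}{\delta u^\alpha},\qquad\frac1\hbar[f,\oJ]=\d_xf,\qquad\Big[f,\int u^\mu dx\Big]=0.
\end{equation}
Let $D:=\eps\frac{\d}{\d\eps}+2\hbar\frac{\d}{\d\hbar}+\sum_su^\alpha_s\frac{\d}{\d u^\alpha_s}$. The operators $D$ and $\d_x$ commute. Their kernels are $\mbC$ and $K$ respectively, so both are injective on $\hcA_+$.

\subsection{The integrability theorem}\label{subsection:DR type statement}

\begin{theorem}[{\cite[Theorem 5.1]{BDGR20}}]\label{theorem:DR type}
Let a local functional $\oH$ and elements $G_{\alpha,p}\in\hcA$, $1\le\alpha\le N$, $p\ge-1$, all of degree at most $0$, satisfy
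\begin{itemize}
\item[(a)] $G_{\alpha,-1}=\eta_{\alpha\mu}u^\mu$ and $\d_x(D-1)G_{\alpha,p+1}=\frac1\hbar[G_{\alpha,p},\oH]$ for $p\ge-1$,
\item[(b)] $\frac{\delta\oH}{\delta u^1}\in\frac12\eta_{\mu\nu}u^\mu u^\nu+\d_x\hcA+K$,
\item[(c)] $\oG_{1,1}=\oH$.
\end{itemize}
Put $G_\alpha(z):=\sum_{p\ge0}G_{\alpha,p-1}z^p$. After a change $G_\alpha\mapsto A^\mu_\alpha G_\mu+B_\alpha$ with $A^\mu_\alpha\in\delta^\mu_\alpha+z\mbC[[z]]$ and $B_\alpha\in zK[[z]]$, which can be chosen to preserve the hypotheses, we have
\begin{itemize}
\item[(i)] $\oG_{1,0}=\oJ$,
\item[(ii)] $[\oG_{\alpha,p},\oG_{\beta,q}]=0$ for $p,q\ge-1$,
\item[(iii)] $\frac1\hbar[G_{\alpha,p},\oG_{\beta,0}]=\d_x\frac{\d G_{\alpha,p+1}}{\d u^\beta}$ for $p\ge-1$,
\item[(iv)] $\frac{\d G_{\alpha,p+1}}{\d u^1}=G_{\alpha,p}$ for $p\ge-1$.
\end{itemize}
The hierarchy is tau-symmetric: $H_{\alpha,p}:=\frac{\delta\oG_{\alpha,p+1}}{\delta u^1}$ is a density of $\oG_{\alpha,p}$, and $[H_{\alpha,p-1},\oG_{\beta,q}]=[H_{\beta,q-1},\oG_{\alpha,p}]$ for $p,q\ge0$.
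\end{theorem}

\subsection{Proof of Theorem~\ref{theorem:DR type}}\label{subsection:DR type proof}

Claims (ii) and (iii) come from a bilinear identity that uses only hypothesis (a). The remaining claims are then quick consequences.

\subsubsection{A bilinear identity}

For $f,g\in\hcA$ there are unique $c_j\in\hcA$ such that $\frac1\hbar[f(x),g(y)]=\sum_{j\ge0}c_j(x)\d_y^j\delta(x-y)$. With a formal parameter $\tau$, put
$$
\{f,g\}_\tau:=\sum_{j\ge0}\tau^j\d_x^jc_j.
$$
Up to conventions, this is the $\lambda$-bracket of conformal algebra \cite{Kac98} with $\lambda$ replaced by a multiple of $\d_x$. Since $c_0=\frac1\hbar[f,\og]$, the bracket lies in $\hcA_+[[\tau]]$ and $\int\{f,g\}_\tau dx=\frac1\hbar[\of,\og]$. Writing $L:=\frac1\hbar[\,\cdot\,,\oH]$, we have
\begin{gather}
\{\d_xf,g\}_\tau=(1-\tau)\d_x\{f,g\}_\tau,\qquad\{f,\d_xg\}_\tau=\tau\d_x\{f,g\}_\tau,\label{eq:rule1}\\
D\{f,g\}_\tau=\{(D-1)f,g\}_\tau+\{f,(D-1)g\}_\tau,\label{eq:rule2}\\
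L\{f,g\}_\tau=\{Lf,g\}_\tau+\{f,Lg\}_\tau.\label{eq:rule3}
\end{gather}
Rule \eqref{eq:rule1} is obtained by differentiating the definition of the $c_j$ in $x$ and in $y$. Rule \eqref{eq:rule2} holds because each term of \eqref{eq:commutator} changes the $D$-weight by $2(n-1)-2n=-2$. Rule \eqref{eq:rule3} is the Jacobi identity together with $L\d_x=\d_xL$.

\begin{proposition}\label{proposition:bilinear}
Hypothesis {\rm(a)} implies that for all $m\ge0$
\begin{equation}\label{eq:bilinear}
\sum_{\substack{p,q\ge0\\p+q=m}}(1-\tau)^p\tau^q\,\{G_{\alpha,p-1},G_{\beta,q-1}\}_\tau=0.
\end{equation}
\end{proposition}
\begin{proof}
In terms of $X_\alpha:=\sum_{p\ge0}z^p\d_x^pG_{\alpha,p-1}$, hypothesis (a) gives $(D-1)X_\alpha=zLX_\alpha$. By \eqref{eq:rule2} and \eqref{eq:rule3}, the series $Q:=\{X_\alpha,X_\beta\}_\tau$ satisfies $DQ=zLQ$. As $D$ is injective on $\hcA_+$, the series $Q$ can have no lowest nonzero coefficient in $z$, so $Q=0$. By \eqref{eq:rule1}, the coefficient of $z^m$ in $Q$ is $\d_x^m$ applied to the left-hand side of \eqref{eq:bilinear}. Finally, $\d_x$ is injective on $\hcA_+$.
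\end{proof}

Integrate \eqref{eq:bilinear}. The polynomials $(1-\tau)^p\tau^q$ with $p+q=m$ are linearly independent, and (ii) follows. Next, \eqref{eq:commutator} gives $\{f,G_{\beta,-1}\}_\tau=-\tau\d_x\frac{\d f}{\d u^\beta}+O(\tau^2)$. So for $m\ge1$ the coefficient of $\tau$ in \eqref{eq:bilinear} is
$$
-\d_x\frac{\d G_{\alpha,m-1}}{\d u^\beta}+\frac1\hbar[G_{\alpha,m-2},\oG_{\beta,0}]=0,
$$
which is (iii).

\subsubsection{Normalization and tau-symmetry}

By \eqref{eq:basic}, the first step of the recursion is
\begin{equation}\label{eq:first step}
(D-1)G_{\alpha,0}\in\frac{\delta\oH}{\delta u^\alpha}+K.
\end{equation}
Hypothesis (b) says that $\frac{\d\oH}{\d u^1}=\int\frac{\delta\oH}{\delta u^1}dx=\oJ$. Hence $D-1$ annihilates $\oG_{1,0}-\oJ$, which is therefore a linear combination of the $\int u^\mu dx$. By \eqref{eq:basic} and (iii) with $\beta=1$,
\begin{equation}\label{eq:constants}
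\frac{\d G_{\alpha,p+1}}{\d u^1}=G_{\alpha,p}+k_{\alpha,p},\qquad k_{\alpha,p}\in K,\quad p\ge-1.
\end{equation}
Integrating this for $(\alpha,p)=(1,0)$ and using (c), we get $\oG_{1,0}=\frac{\d\oH}{\d u^1}=\oJ$. This is (i), and it implies $k_{1,-1}=0$.

Applying $\d/\d u^1$ to \eqref{eq:first step} gives $D(G_{\alpha,-1}+k_{\alpha,-1})=\frac{\delta\oJ}{\delta u^\alpha}=G_{\alpha,-1}$, so $k_{\alpha,-1}\in\mbC$. Choose $\zeta\in V$ with $\eta(\zeta,e_1)=1$ and replace $G_\alpha(z)$ by $G_\alpha(z)-zk_{\alpha,-1}\zeta^\mu G_\mu(z)$. This preserves (a) and does not change $G_1(z)$. Thus (i)--(iii) and \eqref{eq:constants} still hold, with new constants, and now $k_{\alpha,-1}=0$ for all $\alpha$. Adding $k_{\alpha,p}$ to $G_{\alpha,p}$ for $p\ge0$, we obtain (iv).

Lastly, $\int H_{\alpha,p}dx=\oG_{\alpha,p}$ by (iv), and \eqref{eq:basic} gives
$$
\d_x[H_{\alpha,p-1},\oG_{\beta,q}]=\frac1\hbar\left[[G_{1,-1},\oG_{\alpha,p}],\oG_{\beta,q}\right].
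$$
By (ii) and the Jacobi identity, the right-hand side is symmetric in $(\alpha,p)$ and $(\beta,q)$. Since $\d_x$ is injective on $\hcA_+$, tau-symmetry follows. This proves Theorem~\ref{theorem:DR type}.\qed

\end{document}
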